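\documentclass[11pt]{amsproc}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Int}{{{\rm Int}\,}}

\begin{document}

\title[Flowable Reeb homeomorphisms]
{A short proof of Matsumoto's theorem on flowable Reeb homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37E30}
\keywords{Reeb foliations, flows, topological conjugacy.}

\begin{abstract}
Matsumoto showed that, for a nonstandard flowable Reeb homeomorphism $h$
of the closed band, a single map between the two boundary lines
conjugates the two boundary restrictions of every flow whose time one
is $h$. We give a short proof, based on one inequality for small times.
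\end{abstract}

\maketitle

\section{Introduction}

A {\em Brouwer homeomorphism} is a homeomorphism of the plane which
preserves the orientation and fixes no point. Already those which
preserve a Reeb foliation leaf by leaf form a rich class. They fall into
infinitely many conjugacy classes, and some of them lie in no flow
(\cite{BL}). This note is about those which do lie in a flow, and we
work on the Reeb component.

Write $B=\R\times[0,1]$, with interior $\Int B$ and boundary lines
$\partial_iB=\R\times\{i\}$ ($i=0,1$). On the punctured quadrant
$P=[0,\infty)^2-\{(0,0)\}$ consider the flow
$$
(X,Y)\mapsto(2^tX,2^{-t}Y),
$$
and let $h_P$ be its time one. Up to homeomorphism there is only one
{\em Reeb foliation} of $B$ (\cite{HR}), so we define it by its model:
it is the image of the oriented orbit foliation of this flow by a
homeomorphism $P\to B$. A {\em Reeb homeomorphism} is a homeomorphism of
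$B$ which moves each point strictly forward along its leaf in some Reeb
foliation. It is {\em standard} if it is conjugate to $h_P$, and
{\em flowable} if it is the time one of a continuous flow. The orbits of
that flow need not be the given leaves.

Le Roux, O'Farrell, Roginskaya and Short \cite{LORS} proved that two
flows along the same Reeb foliation with the same time one agree on the
boundary. Matsumoto \cite{M} determined what survives when the foliation
is allowed to vary.

\begin{Theorem}[Matsumoto] \label{main}
Let $h$ be a Reeb homeomorphism of $B$.

(1) If $h$ is standard, then any two flows, one on $\partial_0B$ and one
on $\partial_1B$, whose time one maps are the restrictions of $h$,
extend together to a flow on $B$ with time one $h$.

(2) If $h$ is flowable and not standard, then there is a homeomorphism
$g:\partial_0B\to\partial_1B$ such that
$g\circ\varphi^t=\varphi^t\circ g$ on $\partial_0B$ for all $t$ and all
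flows $\{\varphi^t\}$ on $B$ with $\varphi^1=h$.
\end{Theorem}

As observed in \cite{M}, part (1) holds because $h_P$ is a product.
Indeed, let $\{a^t\}$ and $\{b^t\}$ be flows on $(0,\infty)$ with
$a^1(X)=2X$ and $b^1(Y)=Y/2$. Their orbits are monotone in $t$, so
$a^t(X)\leq2^NX$ and $b^t(Y)\leq2^NY$ if $N$ is an integer and
$\abs t\leq N$. Hence they extend to flows on $[0,\infty)$ fixing $0$,
and $(X,Y)\mapsto(a^t(X),b^t(Y))$ is the required flow on $P$.

The only earlier proof of (2) known to us is that of \cite{M}. It treats
the times $1/2^k$ by induction on $k$. At each stage it passes through
circle actions on the non Hausdorff quotient $B/\langle h\rangle$, finds
points whose height is preserved or nearly preserved, and compares two
periodic maps of the circle by contradiction.

We keep several ingredients of that proof: Le Roux's transition time $f$
(\cite{L}), Matsumoto's choice of peaks of $f$, and his observation that
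a connected set on which $f$ does not drop much cannot escape from a
peak. The new step is to apply this observation to {\em short orbit
segments} of $\{\varphi^t\}$. This gives an inequality between the two
boundary flows for all small $t$ of either sign, and replacing $t$ by
$-t$ turns it into an equality. The induction, the special points and
the circle actions all disappear. Moreover the argument applies to any
flow which commutes with $h$.

Sect.\ 2 sets up the coordinates. They are familiar from \cite{L} and
\cite{M}, but we include proofs, so that Theorem \ref{main} rests on no
result of those papers. Sect.\ 3 contains the proof of (2), and
Sect.\ 4 an example.

\section{Preliminaries}

Let $h$ be a Reeb homeomorphism, and fix a flow $\{\Phi^t\}$ with
$\Phi^1=h$. Put $B_i=\Int B\cup\partial_iB$ and $H=\R\times[0,\infty)$.
Any flow on $B$ preserves $\Int B$ and each $\partial_iB$.

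We use two facts from general topology. One is the invariance of domain.
The other is that in a Hausdorff space two distinct points joined by a
path are joined by an embedded arc (\cite[\S31]{Wi}). The averaging in
the next proof is a standard way to obtain cross sections
(cf.\ \cite{W}).

\begin{lemma} \label{coord}
There are continuous functions $p:B\to[0,\infty)$ and $\tau_i:B_i\to\R$
($i=0,1$) such that $(\tau_i,p):B_i\to H$ is a homeomorphism which
conjugates $\Phi^t$ to $(x,y)\mapsto(x+t,y)$.
\end{lemma}

\begin{proof}
Identify $B$ with $P$ so that $h$ moves points forward along the model
leaves. The function $r=XY$ is $h$-invariant. For a compact set $K$, the
union of the $\Phi$-orbits through $K$ is covered by the $h$-iterates of
the compact set $\Phi^{[0,1]}(K)$. Therefore
\begin{equation} \label{bounded}
r\ \mbox{ is bounded on }\ \Phi^{\R}(K).
\end{equation}

Fix $i$. One of the maps $(\log X,r)$, $(-\log Y,r)$ identifies $B_i$
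with $H$, and there $h$ moves each point horizontally to the right. Let
$L=\{0\}\times[0,\infty)$. Define $u$ to be $0$ on $L$, $1$ on $h(L)$,
and affine on the horizontal segments in between. Extend it to a
continuous function on $B_i$ by $u\circ h=u+1$, and set
$$
\tau_i(\xi)=\int_0^1u(\Phi^s\xi)\,ds .
$$
Then $\frac{d}{dt}\tau_i(\Phi^t\xi)=u(h\Phi^t\xi)-u(\Phi^t\xi)=1$. So if
$\Sigma=\tau_i^{-1}(0)$, the map $(t,\eta)\mapsto\Phi^t\eta$ is a
homeomorphism $\R\times\Sigma\to B_i$. The line $\partial_iB$ contains
no fixed point, so it is one orbit and meets $\Sigma$ in one point $o$.

Project $L$ to $\Sigma$ along the orbits. By (\ref{bounded}) we get a
path from $o$ to $\infty$ in the one point compactification of $\Sigma$.
Replacing it by an arc, we obtain a closed embedding
$\gamma:[0,\infty)\to\Sigma$ with $\gamma(0)=o$. The set
$\{\Phi^t\gamma(y)\mid t\in\R,\ y>0\}$ is closed in $\Int B$, and open
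by the invariance of domain, so it equals $\Int B$. Thus $\gamma$ is
onto. Putting $p_i(\Phi^t\gamma(y))=y$, we get a homeomorphism
$(\tau_i,p_i):B_i\to H$ which conjugates $\Phi^t$ to the translation.

On $\Int B$ both $p_0$ and $p_1$ parametrize the orbit space, so
$p_0=\theta\circ p_1$ for a homeomorphism $\theta$ of $(0,\infty)$. If
$\theta$ were decreasing, the sets $\{p_0\leq\theta(1)\}$ and
$\{p_1\leq1\}$ would cover $B$, and $r$ would be bounded on $B$ by
(\ref{bounded}), which is false. So $\theta$ extends to a homeomorphism
of $[0,\infty)$. Take $p=p_0$ on $B_0$ and $p=\theta\circ p_1$ on $B_1$.
\end{proof}

The difference $\tau_0-\tau_1$ is constant on each interior orbit. Hence
\begin{equation} \label{transition}
\tau_0-\tau_1=f\circ p\ \ \mbox{ on }\ \Int B
\end{equation}
for a continuous function $f:(0,\infty)\to\R$, the {\em transition
time}. If $f(y_n)$ converged for some sequence $y_n\to0$, the points
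with $(\tau_1,p)=(0,y_n)$ would converge both to a point of
$\partial_0B$ and to a point of $\partial_1B$. So $\abs{f(y)}\to\infty$
as $y\to0$. Exchanging the indices $0$ and $1$ if necessary, which does
not affect Theorem \ref{main}, we assume that $f(y)\to+\infty$.

Following \cite{L} and \cite{M}, put
$$
\sigma(f)=\limsup_{y\to0}\,\bigl(\max(f\vert_{[y,1]})-f(y)\bigr)
\in[0,\infty].
$$
The next lemma is known, and the proof follows \cite{M2}.

\begin{lemma} \label{standard}
If $\sigma(f)=0$, then $h$ is standard.
\end{lemma}

\begin{proof}
Let $m(y)=\max(f\vert_{[y,1]})-y$ for $y\leq1$ and $m(y)=f(1)-y$ for
$y\geq1$. Then $m$ is a decreasing homeomorphism $(0,\infty)\to\R$, and
$k=f-m$ extends continuously to $0$ by hypothesis. Replacing $\tau_0$ by
$\tau_0-k\circ p$, we may assume $f=m$. Replacing next $p$ by
$2^{-m\circ p}$, extended by $0$ on the boundary, we may assume
$p=2^{\tau_1-\tau_0}$ on $\Int B$. Both changes preserve the conclusion
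of Lemma \ref{coord}. Now the homeomorphisms
$$
(p\,2^{\tau_0},2^{-\tau_0}):B_0\to P\cap\{Y>0\},\qquad
(2^{\tau_1},p\,2^{-\tau_1}):B_1\to P\cap\{X>0\}
$$
agree on $\Int B$, and together they conjugate $h$ to $h_P$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to prove (2), so assume that $h$ is flowable and not
standard. By Lemma \ref{standard}, there are $\varepsilon>0$ and a
sequence $y_n'\to0$ in $(0,1)$ with
$f(y_n')<\max(f\vert_{[y_n',1]})-\varepsilon$. Let $y_n\in[y_n',1]$ be a
point where this maximum is attained. Then $f(y_n)\to\infty$, and hence
$y_n\to0$. After passing to a subsequence we have
\begin{equation} \label{peak}
f\leq f(y_n)\ \mbox{ on }\ [y_n',1],\qquad
\max\{f(y_n'),f(1)\}<f(y_n)-\varepsilon,
\end{equation}
and, for some integers $k_n$ and some $\alpha\in\R$,
\begin{equation} \label{alpha}
f(y_n)-k_n\to\alpha .
\end{equation}

Given a flow $\{\varphi^t\}$ on $B$, let $\{\varphi_i^t\}$ be its
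restriction to $\partial_iB$, regarded as a flow on $\R$ by means of the
coordinate $\tau_i$.

\begin{proposition} \label{key}
If $\{\varphi^t\}$ commutes with $h$, then
$$
\varphi_0^t(x+\alpha)-\alpha=\varphi_1^t(x)\qquad(t,x\in\R).
$$
\end{proposition}

A flow commutes with its time one, and $\alpha$ was chosen without
reference to $\{\varphi^t\}$. So the proposition proves Theorem
\ref{main} (2), with $g$ defined by $\tau_1\circ g=\tau_0-\alpha$.

\begin{proof}
Consider the displacements
$$
D_i(t,\xi)=\tau_i(\varphi^t\xi)-\tau_i(\xi)\qquad(t\in\R,\ \xi\in B_i).
$$
They are continuous, vanish for $t=0$, and satisfy
$D_i(t,h\xi)=D_i(t,\xi)$. Since $B_i\cap\{p\leq1\}$ is covered by the
$h$-iterates of a compact set, there is $\delta>0$ such that
$\abs{D_i(t,\xi)}<\varepsilon/2$ for $i=0,1$ whenever $\abs t\leq\delta$
and $p(\xi)\leq1$.

Fix $x\in\R$, and let $\xi_n$ be the point with $(\tau_1,p)=(x,y_n)$.
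The path $y(t)=p(\varphi^t\xi_n)$, $\abs t\leq\delta$, has $y(0)=y_n$,
and by (\ref{transition})
$$
f(y(t))-f(y_n)=D_0(t,\xi_n)-D_1(t,\xi_n)>-\varepsilon .
$$
By (\ref{peak}) this path meets neither $y_n'$ nor $1$. So it stays in
$[y_n',1]$, where $f\leq f(y_n)$. It follows that
$$
D_0(t,h^{-k_n}\xi_n)=D_0(t,\xi_n)\leq D_1(t,\xi_n)
\qquad(\abs t\leq\delta).
$$

Now $\xi_n$ tends to the point of $\partial_1B$ with $\tau_1=x$. By
(\ref{transition}) and (\ref{alpha}), $h^{-k_n}\xi_n$ tends to the point
of $\partial_0B$ with $\tau_0=x+\alpha$. Writing
$\psi^t(x)=\varphi_0^t(x+\alpha)-\alpha$, we obtain in the limit
$$
\psi^t(x)\leq\varphi_1^t(x)\qquad(x\in\R,\ \abs t\leq\delta).
$$
Both $\{\psi^t\}$ and $\{\varphi_1^t\}$ are flows on $\R$, so they
consist of increasing homeomorphisms. Taking inverses in
$\psi^{-t}\leq\varphi_1^{-t}$ gives $\psi^t\geq\varphi_1^t$. Thus the
two flows agree for $\abs t\leq\delta$, and therefore for all $t$.
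\end{proof}

\section{An example}

The proof above uses the path $t\mapsto\varphi^t$ in an essential way:
Proposition \ref{key} has no analogue for individual homeomorphisms
commuting with $h$. We show this with a variant of the second example of
\cite{M}. Here, and only here, we use the theorem of Le Roux \cite{L}
that every continuous $f:(0,\infty)\to\R$ with $f(y)\to\infty$ ($y\to0$)
is the transition time of some flow along a Reeb foliation.

\begin{example}
There is a nonstandard flowable Reeb homeomorphism $h$ such that

(1) all flows with time one $h$ agree on the boundary, and

(2) some homeomorphism commuting with $h$ is the identity on
$\partial_1B$ and has no fixed point on $\partial_0B$.
\end{example}

Choose an irrational $\beta\in(0,1)$, and let $h$ be the time one of a
flow with transition time
$$
f(e^{-s})=\beta s+\sin2\pi s .
$$
Notice that $f(y/e)=f(y)+\beta$. The maximum $c$ of $f$ on $[e^{-1},1]$
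exceeds $1$, so it is attained at a point $y_0\in[e^{-3/4},1]$. Then
(\ref{peak}) holds with $\varepsilon=1$, $y_n=e^{-n}y_0$ and
$y_n'=e^{-n-3/4}$. Since $f(y_n)=c+n\beta$, every $\alpha\in\R$
satisfies (\ref{alpha}) along some subsequence.

Suppose $\varphi^1=h$. By Proposition \ref{key}, the maps $\varphi_0^t$
and $\varphi_1^t$ coincide and commute with all translations. Hence
$\varphi_i^t(x)=x+t$. This proves (1), and $h$ is nonstandard by Theorem
\ref{main} (1).

For (2), consider the maps
$$
(\tau_0,p)\mapsto(\tau_0+\beta,p/e)\ \mbox{ on }B_0,\qquad
(\tau_1,p)\mapsto(\tau_1,p/e)\ \mbox{ on }B_1.
$$
They agree on $\Int B$ by (\ref{transition}), and define the required
homeomorphism.

\end{document}
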